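# THE ARITHMETIC STANDARD CONJECTURES IMPLY THE RELATIVE BOGOMOLOV CONJECTURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We deduce the relative Bogomolov conjecture, for all abelian schemes and with an effective bound for non-degenerate sections, from the standard conjectures of Gillet and Soulé in codimensions one and two.

## 1. Introduction

Let $S$ be a smooth irreducible quasi-projective variety over $\overline{\mathbb Q}$ and $\pi:A\to S$ an abelian scheme of relative dimension $g$. Let $L$ be a symmetric, rigidified, relatively ample line bundle on $A$, and $\hat h$ the associated fiberwise Néron–Tate height. An irreducible subvariety $X\subset A$ *generates* $A$ if $\bigcup_N[N]X$ is Zariski dense in $A$. We set

$$\mu(X)=\inf\left\{c\ \middle|\ \{x\in X(\overline{\mathbb Q}) : \hat h(x)\le c\}\text{ is Zariski dense in }X\right\}.$$

For $s\in A(S)\otimes\mathbb Q$ we define $\mu(s)$ in the same way, using the function $t\mapsto\hat h(s(t))$ on $S$. Extending a conjecture of Zhang [23], Dimitrov, Gao and Habegger [5] proposed the following.

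**Conjecture 1.1** (Relative Bogomolov conjecture)**.** If $X$ generates $A$ and $\dim X<g$, then $\mu(X)>0$.

When $S$ is a point, this is the theorem of Ullmo [17] and Zhang [22]. It is known for fibered products of elliptic curves by DeMarco–Mavraki [4] and Kühne [11]. Its consequence for torsion points is a theorem of Gao and Habegger [7]. The general case is open (see [18]).

For a single curve, effective lower bounds are sums of local terms. Moriwaki [12] found such a bound in genus 2 over function fields. Zhang [24] showed that the Hodge index conjecture for the Gross–Schoen cycle gives one in every genus, and Cinkir [2] estimated its non-archimedean terms. These bounds, like the proofs of Ullmo and Zhang, concern a variety of positive dimension inside one abelian variety. A section of $A\to S$ has only one point in each fiber, so they do not apply to it. We will show that another cycle of codimension two controls the relative problem.

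Our hypothesis is part of the conjectures of Gillet and Soulé [9], in the form for all arithmetically ample line bundles stated in [13].

**Conjecture 1.2** (Arithmetic standard conjectures)**.** Let $\mathcal Y$ be a regular integral scheme, projective and flat over $\mathbb Z$, of dimension $n+1\ge4$. Let $H$ be the first Chern class of an arithmetically ample hermitian line bundle on $\mathcal Y$.

1. The map $H^{n-1}:\widehat{\mathrm{CH}}^1(\mathcal Y)_{\mathbb R}\to\widehat{\mathrm{CH}}^n(\mathcal Y)_{\mathbb R}$ is surjective.
2. If $x\in\widehat{\mathrm{CH}}^2(\mathcal Y)_{\mathbb R}$ and $H^{n-2}x=0$, then $\widehat{\deg}(H^{n-3}x^2)\ge0$.

**Theorem 1.3.** *Conjecture 1.2 implies Conjecture 1.1.*

The proof reduces to sections whose Betti map is generically immersive. These are called non-degenerate, and for them the bound is effective. In §2 we define a volume $v(s)>0$ and an energy $\varphi(s)$, both in terms of differential forms on $A(\mathbb C)$.

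**Theorem 1.4.** *Assume Conjecture 1.2. Suppose that $1\le\dim S<g$ and that $s\in A(S)\otimes\mathbb Q$ is non-degenerate. If the data are defined over a number field $k\subset\mathbb C$ with $k\not\subset\mathbb R$, then*

$$\mu(s)\ \ge\ c(g)\,\frac{\varphi(s)}{[k:\mathbb Q]\,v(s)},$$

*where $c(g)>0$ depends only on $g$.*

When the monodromy is irreducible, this also gives Zhang's conjecture on specialized regulators ([23]; see also [8]).

**Corollary 1.5.** *Assume Conjecture 1.2. Suppose that $S$ is a curve, that $g\ge2$, and that the monodromy on $H_1(A_t,\mathbb R)$ is irreducible. Let $s_1,\dots,s_m\in A(S)$ be linearly independent. Then there is $\varepsilon>0$ such that, for all but finitely many $t\in S(\overline{\mathbb Q})$, every eigenvalue of the Néron–Tate matrix $(\langle s_i(t),s_j(t)\rangle)$ is at least $\varepsilon$.*

These results are conditional, and we have not been able to remove the hypothesis. It is used exactly once, in Proposition 4.3.

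The idea of deriving a Bogomolov bound from Conjecture 1.2 is Zhang's [24]. The comparison of two heights through the Hodge index theorem for divisors is due to Yuan and Zhang [19]. The use of real combinations of sections in Corollary 1.5 follows DeMarco and Mavraki [4].

## 2. Notations and ideas

Put $r=\dim S$ and $n=g+r$, and suppose $1\le r<g$. Then $n\ge3$. Fix $k\subset\mathbb C$ as in Theorem 1.4, and take complex points of $k$-varieties with respect to this embedding. The letter $C$ denotes constants depending only on $n$.

Let $V$ be the local system $H_1(A_t,\mathbb Q)$. The fiber of $V_{\mathbb R}$ at $t$ is $\mathrm{Lie}(A_t)$. It carries a complex structure $J_t$ and a hermitian norm given by $L$.

Locally over $S(\mathbb C)$, the Betti coordinates identify $A(\mathbb C)$ real-analytically with the product of the base and a real torus. Their level sets are complex submanifolds, so they give a complex linear splitting

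$$TA=\pi^*\mathrm{Lie}(A/S)\oplus\pi^*TS .$$

We write tangent vectors as $(z,w)$ accordingly.

For $s\in A(S)\otimes\mathbb R$, let $\nabla s:TS\to\mathrm{Lie}(A/S)$ be the differential of the Betti coordinates of $s$. It is complex linear, real analytic, and linear in $s$. Let $S^\circ\subset S(\mathbb C)$ be the open set where it is injective. Thus $s$ is non-degenerate if and only if $S^\circ\neq\emptyset$.

Over $S^\circ$, let $Q$ be the orthogonal projector of $\mathrm{Lie}(A/S)$ whose kernel is the image of $\nabla s$. We define real $(1,1)$-forms by their hermitian forms:

$$\omega:\ 2|z|^2+2|\nabla s(w)|^2,\qquad p:\ 4\,\mathrm{Re}\langle z,\nabla s(w)\rangle,\qquad q:\ 2|Qz|^2 .$$

The forms $\omega$ and $p$ are closed forms on $A(\mathbb C)$. On $A^\circ=\pi^{-1}(S^\circ)$, the form $\omega$ is Kähler and $q$ is defined.

Let $\alpha$ be a smooth compactly supported $(n-2,n-1)$-form on an $n$-dimensional Kähler manifold with Kähler form $\omega$. We set $\alpha^\sharp=\partial\alpha+\overline{\partial\alpha}$. Let $\eta_\alpha$ be the unique real $(1,1)$-form with

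$$\eta_\alpha\wedge\omega^{n-2}=\alpha^\sharp .$$

We write $\|\cdot\|$ for the $L^2$-norm defined by $\omega$ and the measure $\omega^n$.

Now put $v(s)=\int_{A(\mathbb C)}\omega^n$. Let $\varphi(s)\in[0,\infty]$ be the infimum of the constants $\varphi\geq 0$ such that

$$\Big(\int q\wedge\alpha^\sharp\Big)^2\le\varphi\,\|d\eta_\alpha\|^2\qquad\text{for all }\alpha\text{ on }A^\circ .$$

Each test form gives an explicit lower bound for $\varphi(s)$. By Stokes' theorem, $\varphi(s)=0$ if and only if $dq=0$. The following two facts are proved in §3.

**Lemma 2.1.** *For every $\alpha$ on $A^\circ$,*

$$\int\eta_\alpha\wedge p^2\wedge\omega^{n-3}=\frac2{n-2}\int q\wedge\alpha^\sharp .$$

**Proposition 2.2.** *Let $s\in A(S)\otimes\mathbb R$ be non-degenerate, and suppose $\varphi(s)=0$.*

1. *There is a monodromy invariant projector $Q_0$ of $V_{\mathbb R}$, of rank $2(g-r)$, with $Q_0\circ\nabla s=0$.*
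2. *If $s\in A(S)$, there is an abelian subscheme $B\ne A$ such that a non-zero multiple of $s \bmod B$ is a constant section of the fixed part of $A/B$.*

We use adelic line bundles on quasi-projective varieties in the sense of Yuan and Zhang [20]. The arithmetic input is the next theorem, proved in §4 and §5. It involves no abelian varieties.

**Theorem 2.3.** *Assume Conjecture 1.2. Let $U$ be a smooth geometrically connected quasi-projective variety over $k$ of dimension $n\ge3$. Let $\overline H,\overline P$ be adelic $\mathbb Q$-line bundles on $U$ such that $\overline H+\overline P$ and $\overline H-\overline P$ are nef. Suppose their metrics on $U(\mathbb C)$ are smooth, with curvature forms $\omega$ and $p$. If $\alpha$ has compact support in the open set where $\omega$ is positive, then*

$$\Big(\int\eta_\alpha\wedge p^2\wedge\omega^{n-3}\Big)^2\le C\,\overline H^{\,n+1}\,\|d\eta_\alpha\|^2 .$$

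We also need three known facts.

* The line bundle $L$ has a nef adelic extension $\overline L$ whose height is $\hat h$ [20, Theorem 6.1.1]. Its metric is smooth, and its curvature is the Betti form $|z|^2$ (see [20, Chapter 6] and [8]).
* The geometric degree $v$ of a nef adelic line bundle $\overline H$ on $U$ is the integral over $U(\mathbb C)$ of the top power of its curvature ([20, Lemma 5.4.4], [10]).
* If $v>0$, the essential minimum of the absolute height given by $\overline H$ is at least $\overline H^{\,n+1}/((n+1)[k:\mathbb Q]v)$ [20, Theorem 5.3.3].

*Proof of Theorem 1.4.* Write $s=s_0/N$ with $s_0\in A(S)$. Define $f_\pm:A\to A$ by $f_\pm(x)=Nx\pm s_0(\pi(x))$, and set

$$\overline L_\pm=N^{-2}f_\pm^*\overline L,\qquad\overline H=\overline L_++\overline L_-,\qquad\overline P=\overline L_+-\overline L_- .$$

The bundles $\overline L_\pm$ are nef, with curvature $|z\pm\nabla s(w)|^2$. So $\overline H$ and $\overline P$ have curvature $\omega$ and $p$.

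The $\overline H$-height of $x\in A_t$ is $2\hat h(x)+2\hat h(s(t))$. Torsion points are dense in each fiber, so the essential minimum of $\overline H$ is at most $2\mu(s)$. Hence

$$\overline H^{\,n+1}\le2(n+1)[k:\mathbb Q]\,v(s)\,\mu(s).$$

On the other hand, Theorem 2.3 and Lemma 2.1 give $\varphi(s)\le C\,\overline H^{\,n+1}$. Since $n<2g$, the theorem follows. □

*Proof of Theorem 1.3.* Call a triple $(A,S,s)$ with $s\in A(S)$ *bad* if $\dim S<g$, $\mu(s)=0$, and $s$ lies in no proper algebraic subgroup of the geometric generic fiber. A counterexample $X$ to Conjecture 1.1 gives a bad triple: take the tautological section over the smooth locus of $X$.

Choose a bad triple with $r=\dim S$ minimal. An algebraic point of height zero is torsion, so $r\ge1$. Note that a homomorphism of abelian schemes increases fiberwise heights by at most a constant factor.

Suppose that $s$ is degenerate. By Gao's theorem on the Betti rank [6, Theorem 1.1], after a finite étale base change there is an abelian subscheme $B$, of relative dimension $b$, with the following property. The closure $X'$ of the image of $s(S)$, under the modular map from $A/B$ to a universal abelian variety, has dimension less than $r-b$. In particular $\dim X'<g-b$. The tautological section over the smooth locus of $X'$ is then a bad triple with a smaller base, contrary to our choice.

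Thus $s$ is non-degenerate, and Theorem 1.4 gives $\varphi(s)=0$. Take $B$ as in Proposition 2.2(2). A non-zero multiple of $s \bmod B$ is a constant algebraic point. Its height is zero because $\mu(s)=0$, so it is torsion. Hence $s$ lies in a proper algebraic subgroup, which is a contradiction. □

*Proof of Corollary 1.5.* Let $\Lambda$ be the group generated by the $s_i$, and let $G_t$ be the quadratic form $s\mapsto\hat h(s(t))$ on $\Lambda_{\mathbb R}$. Irreducibility implies that $A$ has no fixed part. So the geometric height $G$ is positive definite on $\Lambda_{\mathbb R}$.

By Silverman [16], $G_t/h(t)\to G$ as $h(t)\to\infty$, where $h$ is a height of degree one on $S$. Moreover $G_t$ is bounded when $h(t)$ is bounded.

Suppose that the assertion fails. Then there are distinct points $t_j$, necessarily of bounded height, at which the least eigenvalue tends to zero. After passing to a subsequence, we find $s\in\Lambda_{\mathbb R}$ with $G(s)=1$ and $G_{t_j}(s)\to0$. It follows that $\mu(s')\to0$ as $s'\in\Lambda_{\mathbb Q}$ tends to $s$.

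Since $G(s)$ is the integral of the form $|\nabla s|^2$, the element $s$ is non-degenerate. By irreducibility and Proposition 2.2(1), there is $\alpha$ with $\int q\wedge\alpha^\sharp\ne0$.

This $\alpha$ is also a test form for every $s'$ near $s$. The numbers $\int q\wedge\alpha^\sharp$ and $\|d\eta_\alpha\|$ vary continuously with $s'$, and $v(s')$ is a constant multiple of $G(s')$. Theorem 1.4 therefore bounds $\mu(s')$ away from zero, a contradiction. □

## 3. Calculation of $\varphi(s)$

*Proof of Lemma 2.1.* Write $z=z'+z''$ with $z''=Qz$, and put $u=\nabla s(w)$. The three hermitian forms become

$$\omega:\ |z'+u|^2+|z'-u|^2+2|z''|^2,\qquad p:\ |z'+u|^2-|z'-u|^2,\qquad q:\ 2|z''|^2 .$$

So at each point there are positive $(1,1)$-forms $e_1,\dots,e_n$ of rank one with

$$\omega=\sum e_i,\qquad p=\sum\lambda_ie_i,\qquad q=\sum(1-\lambda_i^2)e_i .$$

Here $\lambda_i\in\{1,-1,0\}$, and each of $1$ and $-1$ occurs $r$ times.

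The coefficient of $\prod_{i\ne l}e_i$ in $p^2\wedge\omega^{n-3}$ is

$$2(n-3)!\sum_{\substack{i<j\\ i,j\ne l}}\lambda_i\lambda_j=2(n-3)!\,(\lambda_l^2-r).$$

Its coefficient in $q\wedge\omega^{n-2}$ is $(n-2)!\,(\lambda_l^2+n-1-2r)$. Hence

$$p^2\wedge\omega^{n-3}=\Big(\frac2{n-2}\,q+c\,\omega\Big)\wedge\omega^{n-2}$$

for a constant $c$. Multiply by $\eta_\alpha$ and integrate. Since $\omega$ is closed, $\int\omega\wedge\alpha^\sharp=0$, and the lemma follows. □

*Proof of Proposition 2.2.* (1) In Betti coordinates $b_i$ we have $q=\sum q_{ij}(t)\,db_i\wedge db_j$. So $dq=0$ means that the $q_{ij}$ are locally constant. The Riemann form $R$ of $L$ is flat, and $q=2R(Q\,\cdot,\cdot)$. Hence $Q$ is flat on $S^\circ$.

On the universal cover of $S(\mathbb C)$, let $Q_0$ be the flat endomorphism that agrees with $Q$ on some non-empty open set. It is an $R$-self-adjoint projector of rank $2(g-r)$. The relations $Q_0J_t=J_tQ_0$ and $Q_0\circ\nabla s=0$ are real analytic, so they hold everywhere.

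Thus $Q_0$ is everywhere an orthogonal projector whose kernel contains the image of $\nabla s$. Comparing dimensions, we get $Q_0=Q$ at every point over $S^\circ$. Since $Q$ is defined on $S^\circ$ itself, $Q_0$ commutes with the monodromy.

(2) The closed $V_{\mathbb R}$-valued form $\nabla s$ represents the cohomology class $[s]\in H^1(S(\mathbb C),V)$ of the section. Let $E$ be the algebra of flat endomorphisms of $V$, and let $I\subset E$ be the annihilator of $[s]$. Since $Q_0\in I\otimes\mathbb R$, we have $I\ne0$.

By the theorem of the fixed part, $E$ is a Hodge structure. The group $H^1(S(\mathbb C),V)$ carries a functorial mixed Hodge structure [15], in which $[s]$ is a Hodge class. So $I$ is a Hodge substructure of $E$.

The kernel $V'$ of the evaluation map $V\to\mathrm{Hom}(I,V)$ is therefore a proper subvariation of Hodge structure. It corresponds to an abelian subscheme $B\neq A$.

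The monodromy is semisimple, so the injection $V/V'\to\mathrm{Hom}(I,V)$ splits. The image of $[s]$ in the cohomology of $\mathrm{Hom}(I,V)$ is zero. Hence the class of $s \bmod B$ in $H^1(S(\mathbb C),V/V')$ vanishes. By Manin's theorem of the kernel (see [1]), a section with trivial rational class has a non-zero multiple which is a constant section of the fixed part. □

## 4. Calculation on a regular model

Let $\mathcal Y$ be as in Conjecture 1.2. We identify a product of total degree $n+1$ with its arithmetic degree, and write $c(x)$ for the curvature form of a class $x$.

Let $F_\infty$ denote complex conjugation. For a real $(i,i)$-form $\eta$ on $\mathcal Y(\mathbb C)$ with $F_\infty^*\eta=(-1)^i\eta$, let $a(\eta)$ be the class of $(0,2\eta)$. Then $c(a(\eta))=2dd^c\eta$, and $a(\eta)x=\int\eta\wedge c(x)$ in complementary degree. Put $e=a(1)$. Thus $ex$ is the geometric degree of a class $x$ of codimension $n$.

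We use the Hodge index theorem for divisors, proved in [13], and in [19] for distinct polarizations.

**(HI)** *Let $N_1,\dots,N_{n-1}$ be arithmetically ample, and let $y\in\widehat{\mathrm{CH}}^1(\mathcal Y)_{\mathbb R}$. If $e\,yN_1\cdots N_{n-1}=0$, then $y^2N_1\cdots N_{n-1}\le0$.*

Real coefficients are allowed because $y$ is a real combination of hermitian line bundles and the condition on $y$ is rational. In particular, the Cauchy–Schwarz inequality holds on the space of such $y$.

Let $H$ and $P$ be hermitian $\mathbb Q$-line bundles and let $\tau>0$. Assume that $H+P$, $H-P$ and $H-\tau e$ are arithmetically ample. Put

$$\omega=c(H),\qquad p=c(P),\qquad h=H^{n+1},\qquad v=eH^n .$$

Expanding in $(H\pm P)/2$, and using $e^2=0$, we find

$$|P^iH^{n+1-i}|\le h,\qquad|eP^iH^{n-i}|\le v,\qquad\tau v\le h .\tag{4.1}$$

Let $Y^0$ be the space of $y\in\widehat{\mathrm{CH}}^1(\mathcal Y)_{\mathbb R}$ with $eyH^{n-1}=0$ and $yH^n=0$. For $y\in Y^0$, put $E(y)=-y^2H^{n-1}\ge0$.

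The first lemma says that $P^2$ is almost primitive when the height $h$ is small. Its constant does not depend on the model.

**Lemma 4.1.** *For $y\in Y^0$, we have $|yP^2H^{n-2}|\le100\sqrt{h\,E(y)}$.*

*Proof.* Put $E=E(y)$ and $b=yPH^{n-1}$. Choose $\lambda\in[-1,1]$ with $e(P-\lambda H)H^{n-1}=0$. By (4.1), $|(P-\lambda H)^2H^{n-1}|\le4h$. So (HI) gives

$$|b|\le2\sqrt{hE}.$$

The classes $N_\pm=H\pm P/2$ are ample, and $h_\pm=N_\pm H^n$ lies in $[h/2,3h/2]$. Choose $t_\pm\in\mathbb R$ so that $y_\pm=y-t_\pm H$ satisfies $ey_\pm N_\pm H^{n-2}=0$. By (HI),

$$0\le E_\pm:=-y_\pm^2N_\pm H^{n-2}=-y^2N_\pm H^{n-2}\pm t_\pm b-t_\pm^2h_\pm .$$

Adding the two identities, we obtain

$$E_++E_-+t_+^2h_++t_-^2h_-=2E+b(t_+-t_-).$$

Let $t=\max|t_\pm|$. Then $t^2h/2\le2E+4t\sqrt{hE}$. Hence

$$t\sqrt h\le9\sqrt E,\qquad E_\pm\le38E .$$

Next write $P=P_\pm+\lambda_\pm H$ with $eP_\pm N_\pm H^{n-2}=0$. Since $H+P$ and $H-P$ are ample, $|\lambda_\pm|\le1$. By (4.1), $|P_\pm^2N_\pm H^{n-2}|\le6h$. We have

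$$yPN_\pm H^{n-2}=y_\pm P_\pm N_\pm H^{n-2}+\lambda_\pm\Big(\pm\frac b2-t_\pm h_\pm\Big)+t_\pm PN_\pm H^{n-1}.$$

By (HI), the first term has absolute value at most $\sqrt{228\,hE}$. The other two are at most $15\sqrt{hE}$ each. Since $N_+-N_-=P$, the lemma follows by subtraction. □

Now let $\eta$ be a real $(1,1)$-form with $F_\infty^*\eta=-\eta$, and let $\alpha$ be any smooth $(n-2,n-1)$-form. Put

$$\rho=\eta\wedge\omega^{n-2}-\alpha^\sharp,\qquad D=\|d\eta\|+\tau^{-1/2}\|\rho\| .$$

**Lemma 4.2.** *We have $|a(\eta)H^{n-1}|\le CD\sqrt h$. For $y\in Y^0$, we have $|a(\eta)\,yH^{n-2}|\le CD\sqrt{E(y)}$.*

*Proof.* The first quantity is $|\int\rho\wedge\omega|\le C\|\rho\|\sqrt v$, and $v\le h/\tau$.

Let $y\in Y^0$. The components of $\mathcal Y(\mathbb C)$ are Galois conjugate, so $c(y)\wedge\omega^{n-1}$ has integral zero on each of them. Solving the Laplace equation, we can write $y=y'+a(u)$, where $u$ is a smooth function and $\gamma=c(y')$ is primitive. Then $y'a(u)H^{n-1}=0$, and

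$$y^2H^{n-1}=y'^2(H-\tau e)^{n-1}+(n-1)\tau\int\gamma^2\wedge\omega^{n-2}+2\int u\,dd^cu\wedge\omega^{n-1}.$$

The first term is non-positive by (HI). The other two are negative constants, depending only on $n$, times $\tau\|\gamma\|^2$ and $\|du\|^2$. Thus

$$\tau\|\gamma\|^2+\|du\|^2\le C\,E(y).$$

Since $\gamma$ is closed,

$$a(\eta)\,yH^{n-2}=\int\rho\wedge\gamma+2\int\eta\wedge dd^cu\wedge\omega^{n-2}.$$

After an integration by parts, this is bounded by $C(\|\rho\|\,\|\gamma\|+\|d\eta\|\,\|du\|)$. □

**Proposition 4.3.** *If Conjecture 1.2 holds, then*

$$\Big|\int\eta\wedge p^2\wedge\omega^{n-3}\Big|\le CD\sqrt h .$$

*Proof.* Denote the integral by $\kappa$. For $\varepsilon\in\mathbb R$, consider the class of codimension two

$$x=P^2+\varepsilon\,a(\eta).$$

By Conjecture 1.2(1), there is $y$ with $H^{n-1}y=H^{n-2}x$. Applying Conjecture 1.2(2) to $x-Hy$, we get

$$x^2H^{n-3}\ge y^2H^{n-1}.\tag{4.2}$$

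We first bound the right side from below. The pairing defined by $H^{n-1}$ has the non-degenerate matrix $\begin{pmatrix}h&v\\v&0\end{pmatrix}$ on the span of $H$ and $e$. So we can write $y=y_0+\lambda H+\nu e$ with $y_0\in Y^0$. Here

$$\lambda v=eP^2H^{n-2},\qquad\lambda h+\nu v=xH^{n-1}.$$

In particular $|\lambda|\le1$, and

$$y^2H^{n-1}=-E(y_0)-\lambda^2h+2\lambda\,xH^{n-1}.$$

By Lemmas 4.1 and 4.2,

$$E(y_0)=-y_0\,xH^{n-2}\le C\big(\sqrt h+|\varepsilon|D\big)\sqrt{E(y_0)},\qquad|xH^{n-1}|\le h+C|\varepsilon|D\sqrt h .$$

Therefore $y^2H^{n-1}\ge-C(h+\varepsilon^2D^2)$.

The left side of (4.2) equals

$$P^4H^{n-3}+2\varepsilon\kappa+2\varepsilon^2\int\eta\wedge dd^c\eta\wedge\omega^{n-3}.$$

By (4.1) and integration by parts, this is at most $h+2\varepsilon\kappa+C\varepsilon^2D^2$. Hence

$$-2\varepsilon\kappa\le C(h+\varepsilon^2D^2)$$

for all $\varepsilon\in\mathbb R$. Optimizing in $\varepsilon$ gives the proposition. □

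## 5. Proof of Theorem 2.3

We approximate the adelic line bundles by ample models, keeping their curvature under control on the support $K$ of $\alpha$. A metric is described by its weight, locally $-\log\|\cdot\|$. Increasing a weight increases heights.

Put $\overline L_\pm=(\overline H\pm\overline P)/2$, and let $\psi_\pm$ be their weights. By the definition of nefness in [20], there is a strongly nef $\overline N$ such that $\overline L_\pm+\delta'\overline N$ is strongly nef whenever $1/\delta'$ is a positive integer. A strongly nef bundle is a limit of nef hermitian $\mathbb Q$-line bundles on projective models. In this limit the weights converge locally uniformly on $U(\mathbb C)$, and the arithmetic and geometric intersection numbers converge.

We fix the following data:

* a smooth weight $\psi_N$ on $N$ over $U(\mathbb C)$;
* a projective embedding of $U$, and the nef bundle $\overline O=O(1)$ with its Fubini–Study weight $\psi_O$;
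* a smooth function $\chi:U(\mathbb C)\to[-3,3]$, equal to $3$ near $K$ and to $-3$ outside a compact set $K'$;
* a number $b>0$ so small that $\psi_O+b\chi$ has positive curvature.

**Step 1: nef models.** Let $\delta,\tau\in(0,1)$ be rational. For sufficiently small $\delta'\le\delta$, the smooth weights

$$\psi_\pm^*=\psi_\pm+\delta'\psi_N+\delta(\psi_O+b\chi)$$

have positive curvature near $K'$.

Decrease $\delta'$ if necessary, and approximate $\overline L_\pm+\delta'\overline N+\delta\overline O$ by nef hermitian $\mathbb Q$-line bundles $M_\pm$ on a common projective model $\mathcal X$. We can arrange that their weights $m_\pm$ satisfy

$$|\psi_\pm^*-m_\pm-\delta b\chi|<\delta b\qquad\text{near }K'.$$

We can also arrange that their geometric degrees are bounded independently of $\delta$, and that $(M_++M_-)^{n+1}=\overline H^{\,n+1}+O(\delta)$.

**Step 2: regular ample models.** By de Jong [3, Theorem 8.2], there is an alteration $f:\mathcal Y\to\mathcal X$ with $\mathcal Y$ regular and projective. Let $\ell$ be its degree. Choose an arithmetically ample $G$ on $\mathcal Y$, with weight $\psi_G$, and a rational number $\varepsilon>0$.

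The weight $f^*m_\pm+\varepsilon\psi_G$ is continuous and strictly plurisubharmonic. By Richberg's theorem [14], we can increase it by at most $\delta b$ to a smooth, conjugation invariant weight $m'_\pm$ of positive curvature.

The weight $f^*\psi_\pm^*+\varepsilon\psi_G$ exceeds $m'_\pm$ by more than $\delta b$ over a neighborhood of $K$. Just outside $f^{-1}(K')$, it is smaller than $m'_\pm$ by more than $\delta b$. So over a neighborhood of $K'$ we may replace $m'_\pm$ by a regularized maximum of these two weights. We make the conjugate change over the conjugate embedding of $k$, which is a different embedding because $k\not\subset\mathbb R$.

We obtain smooth weights of positive curvature on $f^*M_\pm+\varepsilon G$. They are at least the original weights, and exceed them by $O(\delta)$. The resulting bundles are arithmetically ample by the arithmetic Nakai–Moishezon theorem [21]. Add $\tau e/2$ to each, call the results $L'_\pm$, and put

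$$H'=L'_++L'_-,\qquad P'=L'_+-L'_- .$$

The hypotheses of §4 hold for $H'$, $P'$ and $\tau$. Changing semipositive metrics by $O(\delta)$ changes an intersection number by $O(\delta)$ times a geometric degree. Hence

$$\limsup_{\varepsilon\to0}H'^{\,n+1}\le\ell\,\big(\overline H^{\,n+1}+O(\delta+\tau)\big).$$

Over a neighborhood of $K$ we have

$$c(H')=f^*\omega_\delta+2\varepsilon\,c(G),\qquad c(P')=f^*p,$$

where $\omega_\delta$ is the curvature of $\psi_+^*+\psi_-^*$. Note that $\omega_\delta\to\omega$ smoothly near $K$ as $\delta\to0$.

**Step 3: the limit.** Apply Proposition 4.3 to $f^*\eta_\alpha$ and $f^*\alpha$, extended by conjugation over the conjugate embedding and by zero elsewhere.

Since $c(H')\ge f^*\omega_\delta$ over $K$, the pointwise norms of $f^*d\eta_\alpha$ and of $\rho$ are bounded independently of $\varepsilon$. So we may let $\varepsilon\to0$ by dominated convergence. The degree $\ell$ cancels, and we get

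$$\Big|\int\eta_\alpha\wedge p^2\wedge\omega_\delta^{n-3}\Big|\le C\big(\overline H^{\,n+1}+O(\delta+\tau)\big)^{1/2}\Big(\|d\eta_\alpha\|+\tau^{-1/2}\big\|\eta_\alpha\wedge(\omega_\delta^{n-2}-\omega^{n-2})\big\|\Big).$$

Here the integral and the norms are taken on $U(\mathbb C)$, the norms with respect to $\omega_\delta$. Letting first $\delta\to0$ and then $\tau\to0$ proves Theorem 2.3. □
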